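# Fast Agnostic Learning in the Plane by Sorting Slopes

Claude

*Autonomous unpublished manuscript*

## Abstract

Eden, Glinskih, and Raskhodnikova gave proper agnostic learners for two classes in the plane: convex $k$-gons, in time $\tilde O(\varepsilon^{-2k})$ with optimal sample complexity, and convex sets under the uniform distribution on a square, in time $\tilde O(\varepsilon^{-5})$. Their proofs invoke six results from computational and stochastic geometry. We give short proofs of both theorems that need none of the six. Our algorithms use sorting, prefix sums, and a one-line recurrence, and the analysis cites only Hoeffding's inequality and standard VC bounds. The guarantees also improve: the running times become $O(\varepsilon^{-2k})$ and $O(\varepsilon^{-4.5})$.

## 1 Introduction

An agnostic learner [Hau92, KSS94] receives arbitrarily labeled examples and must find a hypothesis whose error is within $\varepsilon$ of the best error in a given class. It is *proper* if the hypothesis belongs to the class. For geometric classes in the plane, the number of examples needed is known up to small factors, but the best running times are much larger.

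Dobkin and Gunopulos [DG95] learned triangles in time $\tilde O(\varepsilon^{-10})$, and Fischer and Kwek [FK96] learned $k$-gons in time $O(\varepsilon^{-12})$ for every constant $k$. Berman, Murzabulatov, and Raskhodnikova [BMR22] learned convex sets under the uniform distribution on a square in time $\tilde O(\varepsilon^{-8})$. Eden, Glinskih, and Raskhodnikova [EGR25, Theorems 3.1 and 4.1] improved these bounds for $k\le5$ and for convex sets.

We reprove both of their theorems by elementary arguments. Table 1 compares the guarantees.

| Class | Source | Samples | Time |
|---|---|---|---|
| $k$-gons | [EGR25] | $\varepsilon^{-2}L$ | $\varepsilon^{-2k}\ell L+\varepsilon^{-4}L^2$ |
| $k$-gons | Theorem 3.1 | $\varepsilon^{-2}L$ | $\varepsilon^{-2k}L+\varepsilon^{-2}L^2$ |
| Convex sets | [EGR25] | $\varepsilon^{-2.5}\ell L$ | $\varepsilon^{-5}\ell^2L+\varepsilon^{-2}\ell L^2$ |
| Convex sets | Theorem 4.1 | $\varepsilon^{-2.5}L$ | $\varepsilon^{-4.5}L+\varepsilon^{-2}\ell L^2$ |

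*Table 1. Proper agnostic learners with failure probability $\delta$, up to constant factors. Here $\ell=\log\frac1\varepsilon$ and $L=\log\frac1\delta$.*

### 1.1 Our Techniques

**Agnostic learner for $k$-gons.** The learner of [EGR25] forms polygons from the reference halfplanes of [MP18], triangulates them, and queries the range-counting structure of [GDN04]. We instead guess one *pivot* near each side of the best polygon, which leaves only $k$ slopes to choose. Rounding the slopes to quantiles gives a $k$-dimensional grid of polygons. The polygons containing a given example form a *box* in this grid, so prefix sums evaluate all of them at once. The rounding preserves the order of the slopes, which keeps the polygons bounded. No general-position assumption is needed.

**Agnostic learner for convex sets.** Like [EGR25], we optimize over polygons spanned by about $\varepsilon^{-3/2}$ random points. Their analysis uses the concentration theorems of Brunel [Bru20] and Valtr [Val95]. Their algorithm uses range counting [GDN04], the optimal-island algorithm of [BDL+11], and the data structure of [BJ02]. We work from a single fact: the edges of a convex polygon are sorted by direction. It bounds the number of polygons by a short volume computation, and that one bound controls both the approximation error and the estimation error. The same fact makes the optimization a scan of the sorted edges.

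### 1.2 Implications for Property Testing

The error of a proper hypothesis is never below the optimum. Estimating it on fresh examples therefore approximates the distance to the class. As in [EGR25], this gives tolerant testers [PRR06] with the bounds in Table 1.

### 1.3 Open problems and future directions

The gap between time and sample complexity remains for both classes, and for $k>6$ the algorithm of [FK96] is still faster than ours. It would be interesting to know whether the pivots can be chosen by dynamic programming instead of being guessed.

### 1.4 Related Work

Several ingredients have earlier sources.

- Using one sample to generate hypotheses and another to evaluate them appears in [MSZ+16]. The family of random polygons in Section 4 and the amplification in Section 5 are those of [EGR25].
- Matheny and Phillips [MP18] approximate a halfplane by moving its boundary onto random points. For axis-parallel rectangles, they use quantile grids and prefix sums. Section 3 shows that fixing pivots brings $k$-gons within reach of the second technique.
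- Up to constants, Lemma 4.4 is the planar upper bound in [BSV20, Theorem 4]. We prove it directly, borrowing from Valtr [Val95] the idea of sorting edge vectors. Lemma 4.5 uses Efron's leave-one-out argument [Efr65].
- Cubic-time dynamic programs for convex polygons go back to [CK80, EORW92], and counting points beneath segments appears in [EORW92]. The version that scans a sorted edge list is folklore.

## 2 Preliminaries

### 2.1 Agnostic Learning

We identify a set $P\subseteq\mathbb R^2$ with its indicator function. For a distribution $\mathcal D$ on $\mathbb R^2\times\{0,1\}$, let $err_{\mathcal D}(P)$ be the probability that $P$ mislabels a random example. For a class $\mathcal C$, let $OPT=\inf_{P\in\mathcal C}err_{\mathcal D}(P)$. A *proper agnostic learner* draws independent examples from $\mathcal D$ and returns $P\in\mathcal C$ such that $err_{\mathcal D}(P)\le OPT+\varepsilon$ with probability at least $1-\delta$.

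We may assume $\varepsilon,\delta\le\frac12$. As in [EGR25], arithmetic operations and memory accesses take unit time, and $k$ is a constant.

### 2.2 Geometric Properties

Halfplanes are closed, and $\mathrm{Hull}(I)$ is the convex hull of $I$. Following [EGR25], a *$k$-gon* is the hull of $k$ points in general position. Equivalently, it is a compact convex polygon with nonempty interior and at most $k$ sides.

### 2.3 Empirical Risk and Discrepancy

For a multiset $S$ of examples, $err_S(P)$ is the fraction of $S$ that $P$ mislabels. Give weight $+1$ to positive examples and $-1$ to negative ones. The *discrepancy* $disc_S(P)$ is the total weight of the examples in $P$. The set $P$ mislabels the positive examples outside it and the negative ones inside it, so
$$|S|\cdot err_S(P)=\#\{\text{positive examples}\}-disc_S(P).$$
Thus empirical risk minimization (ERM) is the same as maximizing discrepancy.

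### 2.4 Uniform Convergence

Call $S$ *$\eta$-representative* for a family of sets if $|err_S(P)-err_{\mathcal D}(P)|\le\eta$ for every member $P$. We use two standard facts about a sample $S$ of $s$ independent examples.

- **Hoeffding's inequality.** For a fixed $P$, we have $\Pr[|err_S(P)-err_{\mathcal D}(P)|>\eta]\le2e^{-2\eta^2s}$.
- **VC bound** [SB14, Theorem 6.8]. For a class of VC-dimension $d$, a sample of size $O(d/\eta^2)$ is $\eta$-representative with probability at least $\frac56$. For $k$-gons, $d=2k+1$ [DG95].

## 3 Agnostic Learner and Approximate ERM for $k$-gons

**Theorem 3.1.** *For every constant $k\ge3$, the class of $k$-gons has a proper agnostic learner that, under every distribution, uses $O(\varepsilon^{-2}\log\frac1\delta)$ examples and time $O(\varepsilon^{-2k}\log\frac1\delta+\varepsilon^{-2}\log^2\frac1\delta)$.*

In Section 5 we derive this from the following guarantee for a fixed sample.

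**Theorem 3.2.** *Given $s\ge2$ examples $S$, Algorithm 1 runs in time $O(\varepsilon^{-k}s\log s+\varepsilon^{-2k})$ and returns a $k$-gon. With probability at least $\frac56$, its empirical risk exceeds the minimum over all $k$-gons by at most $\varepsilon$.*

A halfplane with a nonvertical boundary has one of two *types*. It is a *ceiling* if it lies below its boundary and a *floor* if it lies above. Call a tuple of such halfplanes *enclosing* if some ceiling has a smaller slope than some floor, and some ceiling has a larger slope than some floor. This condition depends only on the types and the order of the slopes.

An enclosing tuple has a bounded intersection: the first pair bounds it on the right, the second on the left, and either pair then bounds it vertically. Conversely, ceilings and floors that intersect in a $k$-gon are enclosing, as the sides at its rightmost and leftmost vertices show.

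> **Algorithm 1** (approximate ERM for $k$-gons).
> Set $\gamma=\varepsilon/(2k)$ and $m=\lceil\gamma s\rceil$. Perform $\lceil2(2/\gamma)^k\rceil$ independent trials of Steps 1–3, and then Step 4.
>
> 1. For each $i\in[k]$, choose a *pivot* $p_i$ from $S$ and a type, uniformly and independently. Let $H_i(a)$ be the halfplane of that type whose boundary passes through $p_i$ with slope $a$.
> 2. List the slopes of the lines $p_iz$, for all $i$ and all examples $z$ off the vertical line through $p_i$. Sort the list, keeping repetitions, and mark every $m$-th entry. The marked values cut $\mathbb R$ into open intervals. Form $\Theta$ by taking $k$ distinct numbers from each interval.
> 3. For all $(a_1,\dots,a_k)\in\Theta^k$, compute the discrepancy of $H_1(a_1)\cap\dots\cap H_k(a_k)$. If these halfplanes are enclosing, call their intersection a *reference polygon*.
> 4. Among the empty set and the reference polygons of all trials, select one of maximum discrepancy. Return a $k$-gon that contains the same examples.

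The list in Step 2 has at most $ks$ entries, so at most $k/\gamma$ are marked and $|\Theta|=O(1/\varepsilon)$. Each open interval contains at most $m-1$ entries.

### 3.1 Analysis of the Approximate ERM for $k$-gons

**Lemma 3.3.** *Fix a $k$-gon $P^*$ containing at least $m$ examples. With probability at least $(\gamma/2)^k$, a trial produces a reference polygon that disagrees with $P^*$ on at most $\varepsilon s$ examples.*

*Proof.* Write $P^*=G_1\cap\dots\cap G_k$ for halfplanes $G_i$, repeating one if necessary. Push the halfplanes slightly outward, and then tilt them slightly. The intersection remains a $k$-gon containing the same examples. We may therefore assume that their slopes $a_1,\dots,a_k$ are finite, distinct, and different from the slope of every line through two sample points. The tuple $(G_1,\dots,G_k)$ is enclosing.

*Translation.* In each $G_i$, fix $m$ examples closest to its boundary, breaking ties arbitrarily. With probability at least $(\gamma/2)^k$, for every $i$, Step 1 picks one of these as $p_i$ and picks the type of $G_i$. Suppose it does. Then $H_i(a_i)$ is a translate of $G_i$ contained in $G_i$. It loses only examples strictly closer to the boundary than $p_i$, and there are at most $m-1$ of those.

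*Rotation.* No $a_i$ is on the list of Step 2, so each lies in one of the open intervals. Every interval holds $k$ members of $\Theta$. Hence we can choose $a_i'\in\Theta$ in the same interval as $a_i$, so that $a_1',\dots,a_k'$ are in the same order as $a_1,\dots,a_k$. The tuple $(H_i(a_i'))_i$ is then enclosing, and its intersection is a reference polygon.

An example $z$ lies in exactly one of $H_i(a_i)$ and $H_i(a_i')$ only if the slope of $p_iz$ is between $a_i$ and $a_i'$, endpoints included. That slope is a list entry in their common interval, so there are at most $m-1$ such examples.

In total, the two polygons disagree on at most $2k(m-1)\le\varepsilon s$ examples. ∎

**Lemma 3.4.** *A trial takes time $O(s\log s+\varepsilon^{-k})$.*

*Proof.* Step 2 is a sort. For Step 3, fix an example $z$. The condition $z\in H_i(a)$ is a linear inequality in $a$, so it holds on an interval of the sorted set $\Theta$, which we find by binary search. The tuples whose intersection contains $z$ therefore form a box in $\Theta^k$. The table of discrepancies is the sum of the indicators of these $s$ boxes, with weights $\pm1$.

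The indicator of an interval is the prefix sum of an array with at most two nonzero entries. Taking products, the indicator of a box arises from an array with at most $2^k$ nonzero entries by taking prefix sums along each axis. By linearity, we can add up the $s$ weighted sparse arrays first and take prefix sums once. This costs $O(s+|\Theta|^k)$. ∎

*Proof of Theorem 3.2.* Let $P^*$ be a $k$-gon of minimum empirical risk. If it contains fewer than $m$ examples, then it disagrees with the empty set on at most $\varepsilon s$ examples. Otherwise, the event of Lemma 3.3 occurs in some trial with probability at least $1-e^{-2}>\frac56$. In both cases, the set selected in Step 4 has empirical risk at most $err_S(P^*)+\varepsilon$.

It remains to turn this set into a $k$-gon. If it is empty, return a triangle far from $S$. Otherwise, push each of its halfplanes outward by a positive amount too small to reach a new example. The intersection is still bounded, contains the same examples, and has nonempty interior, so it is a $k$-gon.

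The time bound follows from Lemma 3.4, since there are $O(\varepsilon^{-k})$ trials. ∎

## 4 Agnostic Learner for Convex Sets

In this section, the class consists of the convex subsets of $[0,1]^2$, and the marginal of $\mathcal D$ is uniform on $[0,1]^2$. The labels are arbitrary.

**Theorem 4.1.** *Under every such distribution, convex sets have a proper agnostic learner that uses $O(\varepsilon^{-2.5}\log\frac1\delta)$ examples and time $O(\varepsilon^{-4.5}\log\frac1\delta+\varepsilon^{-2}\log\frac1\varepsilon\log^2\frac1\delta)$.*

We first treat constant failure probability.

**Theorem 4.2.** *Algorithm 2 uses $O(\varepsilon^{-2.5})$ examples and time $O(\varepsilon^{-4.5})$. With probability at least $\frac23$, it returns a convex set of error at most $OPT+\varepsilon$.*

The algorithm uses a set $N$ of $n$ uniform points and an independent sample $S$ of $s$ examples. With probability 1, no line through two of these points is vertical, and distinct pairs give distinct slopes. We assume this throughout.

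An *island* is the hull of a subset of $N$, possibly empty, and $\mathcal I_N$ is the set of islands. An *edge* is an ordered pair $(p,q)$ of distinct points of $N$, with vector $q-p$. Order vectors by putting those that point right before those that point left, and by decreasing slope within each group. A walk is *sorted* if its edges follow this order.

Let $w(p,q)$ be the discrepancy of the region vertically below the segment $pq$ if $q$ is to the right of $p$, and the negative of that discrepancy otherwise. The *weight* of a walk is the sum of $w$ over its edges.

**Observation 4.3.** *The nonempty sorted closed walks are exactly the clockwise boundaries of islands with at least two vertices, started at the leftmost vertex. The weight of such a walk is the discrepancy of its island.*

*Proof.* Such a walk goes right along the graph of a concave function and returns along the graph of a convex function. The first graph lies on or above the chord joining their common endpoints, and the second on or below it, so they bound an island. Conversely, the upper and lower boundaries of an island form such a walk. An example is in the island exactly when it is below the first graph and not below the second, which gives the weight. ∎

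> **Algorithm 2** (learner for convex sets).
>
> 1. Draw $n=\lceil(360/\varepsilon)^{3/2}\rceil$ examples and drop their labels to obtain $N$. Draw a sample $S$ of $s=\lceil104\,n^{1/3}/\varepsilon^2\rceil$ further examples.
> 2. Compute $w(p,q)$ for all edges, and sort the edges.
> 3. For each $o\in N$, set $B[o]=0$ and $B[q]=-\infty$ for $q\ne o$. Scan the edges $(p,q)$ in order, setting
> $$B[q]\leftarrow\max\{B[q],\ B[p]+w(p,q)\}.$$
> Record the final value of $B[o]$ and a walk that attains it.
> 4. Return the island bounded by the heaviest recorded walk, or the empty set if that walk is empty.

The statistical analysis rests on one estimate.

**Lemma 4.4.** *For every $n\ge1$, we have $\mathbb E|\mathcal I_N|\le e^{10n^{1/3}}$.*

*Proof.* Let $p_0,\dots,p_j$ be independent uniform points, and put $e_i=p_i-p_{i-1}$. Suppose the points are the vertices of their hull in clockwise order, starting from the leftmost. Then $e_1,\dots,e_j$ are sorted. Moreover, in each coordinate their absolute values sum to at most 2, because a convex boundary crosses its range once in each direction.

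An $\ell_1$-ball of radius 2 in $\mathbb R^j$ has volume $4^j/j!$. So the two sum constraints confine $(e_1,\dots,e_j)$ to a set of volume $(4^j/j!)^2$. This set is invariant under permuting the vectors, so its sorted part is a $1/j!$ fraction of it. The map $(p_0,\dots,p_j)\mapsto(p_0,e_1,\dots,e_j)$ preserves volume, and $p_0$ ranges over a set of area 1. Our supposition therefore holds with probability at most $16^j/(j!)^3$.

Summing over ordered tuples from $N$ and adding the empty island,
$$\mathbb E|\mathcal I_N|\le1+\sum_{j\ge0}n^{j+1}\frac{16^j}{(j!)^3}\le1+n\Big(\sum_{j\ge0}\frac{(16n)^{j/3}}{j!}\Big)^3\le1+ne^{8n^{1/3}}\le e^{10n^{1/3}}.\qquad∎$$

### 4.1 A Nearly Optimal Island

**Lemma 4.5.** *Fix a convex set $K\subseteq[0,1]^2$, and let $K_N=\mathrm{Hull}(K\cap N)$. Then $\mathbb E[\mathrm{area}(K\setminus K_N)]\le15n^{-2/3}$.*

*Proof.* Add an independent uniform point $p$ to $N$ to get $N'$, and let $V$ be the number of vertices of $K_{N'}$. The point $p$ lies in $K\setminus K_N$ exactly when it is one of these vertices. By symmetry among the $n+1$ points, the expected area equals $\mathbb E[V]/(n+1)$.

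Distinct subsets of the $V$ vertices span distinct islands, so $2^V\le|\mathcal I_{N'}|$. Jensen's inequality and Lemma 4.4 give
$$\mathbb E[V]\le\log_2\mathbb E|\mathcal I_{N'}|\le15(n+1)^{1/3}.\qquad∎$$

### 4.2 Empirical Risk is Accurate for All Islands

**Lemma 4.6.** *With probability at least $\frac56$, the sample $S$ is $\frac\varepsilon4$-representative for $\mathcal I_N$.*

*Proof.* Given $N$, Hoeffding's inequality and a union bound show that the failure probability is at most $2|\mathcal I_N|e^{-s\varepsilon^2/8}$. By Lemma 4.4 and the choice of $s$, its average over $N$ is at most $2e^{10n^{1/3}-13n^{1/3}}\le2e^{-3}<\frac16$. ∎

### 4.3 The Proof of Theorem 4.2

**Optimization.** By induction on the scan, $B[q]$ is the maximum weight of a sorted walk from $o$ to $q$ that uses only edges scanned so far. Such a walk can be recovered by storing, at each improvement, the new edge and a pointer to the walk it extends. Islands with fewer than two vertices have discrepancy 0, the weight of the empty walk. By Observation 4.3, the output $\hat P$ therefore maximizes discrepancy over $\mathcal I_N$.

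**Error.** Fix a convex set $K$ with $err_{\mathcal D}(K)\le OPT+\frac\varepsilon4$. By Lemma 4.5, the expected area of $K\setminus K_N$ is at most $\frac\varepsilon{24}$. By Markov's inequality, this area is at most $\frac\varepsilon4$ with probability at least $\frac56$. So with probability at least $\frac23$, both this event and that of Lemma 4.6 hold. In that case,
$$err_{\mathcal D}(\hat P)\le err_S(\hat P)+\tfrac\varepsilon4\le err_S(K_N)+\tfrac\varepsilon4\le err_{\mathcal D}(K_N)+\tfrac{2\varepsilon}4\le err_{\mathcal D}(K)+\tfrac{3\varepsilon}4\le OPT+\varepsilon.$$

**Running time.** Let $W(p,a)$ be the total weight of the examples that lie to the right of $p$ and below the line through $p$ with slope $a$. If the edge $(p,q)$ has slope $a$, then in either orientation
$$w(p,q)=W(p,a)-W(q,a).$$
For each $p\in N$, sort the examples $z$ to its right by the slope of $pz$, and take prefix sums of their weights. Each value $W(p,a)$ then costs one binary search.

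Step 2 thus takes time $O(n(n+s)\log(n+s))$, and Step 3 takes time $O(n^3)$. Since $n=O(\varepsilon^{-1.5})$ and $s=O(\varepsilon^{-2.5})$, the total is $O(\varepsilon^{-4.5})$. ∎

**Remark.** As in [EGR25], the output is likely to have only $O(\varepsilon^{-1/2})$ vertices. By Markov's inequality, $|\mathcal I_N|\le e^{11n^{1/3}}$ except with probability $e^{-n^{1/3}}$, and an island with $V$ vertices forces $|\mathcal I_N|\ge2^V$.

## 5 Amplification of Success Probability

Both main theorems now follow by the usual validation step.

**Lemma 5.1.** *Suppose a proper learner achieves error at most $OPT+\frac\varepsilon3$ with probability at least $\frac23$, using $m_0$ examples and time $T_0$. Suppose also that membership in its output can be tested in time $\tau$. Then a proper learner achieves error at most $OPT+\varepsilon$ with probability at least $1-\delta$, using $O((m_0+\varepsilon^{-2})\log\frac1\delta)$ examples and time $O(T_0\log\frac1\delta+\tau\varepsilon^{-2}\log^2\frac1\delta)$.*

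*Proof.* Run the learner $t=\lceil\ln\frac2\delta\rceil$ times. Return the output with the smallest empirical risk on $\lceil\frac9{2\varepsilon^2}\ln\frac{4t}\delta\rceil$ fresh examples.

All runs fail with probability at most $3^{-t}\le\frac\delta2$. By Hoeffding's inequality and a union bound, the fresh sample is $\frac\varepsilon3$-representative for the $t$ outputs except with probability $\frac\delta2$. Outside these two events, the returned set has error at most $OPT+3\cdot\frac\varepsilon3$. ∎

*Proof of Theorem 3.1.* Draw $O(\varepsilon^{-2})$ examples, enough to be $\frac\varepsilon9$-representative for $k$-gons with probability at least $\frac56$. Run Algorithm 1 on them with parameter $\frac\varepsilon9$. By Theorem 3.2, the output has error at most $OPT+\frac\varepsilon3$ with probability at least $\frac23$. The time is $O(\varepsilon^{-k-2}\log\frac1\varepsilon+\varepsilon^{-2k})$, which is $O(\varepsilon^{-2k})$ because $k\ge3$. Apply Lemma 5.1 with $\tau=O(1)$. ∎

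*Proof of Theorem 4.1.* Apply Lemma 5.1 to Algorithm 2 with parameter $\frac\varepsilon3$. The output has at most $n$ vertices, so binary search on its upper and lower boundaries tests membership in time $\tau=O(\log n)=O(\log\frac1\varepsilon)$. ∎
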